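\documentclass[pra,onecolumn,aps,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{braket}
\usepackage{booktabs}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fs}{f^{\mathrm{st}}}
\newcommand{\stat}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\pf}{\par\smallskip\noindent\textit{Proof.}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}
\title{Optimal Teleportation Fidelity and its Monogamy for Bipartite Mixed States
near Schwarzschild and Dilaton Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We determine how well the bipartite reductions of a multipartite state can serve as teleportation channels near a black hole. One observer keeps a qubit in the flat region, while $N$ observers hold Dirac modes of frequencies $\omega_i$ near a Schwarzschild or Garfinkle--Horowitz--Strominger (GHS) Dilaton horizon of temperature $T$. For every initial state, pure or mixed, and every protocol of local operations and classical communication within each pair, we prove that the fidelities obey $\sum_i(1+e^{-\omega_i/T})(3f_i-2)\le1$. We find all states that give equality. At a common frequency, the largest fidelity available to every observer is exactly $\frac23+[3N(1+e^{-\omega/T})]^{-1}$, and an essentially unique weighted $W$ state attains it. For two observers it exceeds $\frac34$ at every temperature, whereas the prototype $W$ state falls to $0.713$. We also obtain the complete fidelity region of standard teleportation and of one-way telecloning. At a common frequency, unrestricted classical communication raises the mean telecloning fidelity by at most $1/(12N^2)$.
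\end{abstract}
\maketitle

\section{Introduction:}
\noindent Shared entanglement lets distant parties do things that classical communication alone cannot \cite{horo2009}. Teleportation is the standard example \cite{bennett1993}: a two-qubit state is a useful channel when it transmits an unknown qubit with average fidelity above the classical value $\frac23$ \cite{massar1995}. In a network, such channels are reductions of one multipartite state. Three qubits can be entangled in the $GHZ$ way or in the $W$ way \cite{dur2000}, and the pairs compete for the available entanglement \cite{ckw2000}. A black hole adds a second limitation. An observer hovering outside the horizon sees Hawking radiation \cite{hawking1975}, and the loss of the interior modes degrades entanglement and teleportation, as it does for accelerated observers \cite{alsing2003,alsing2006}.

Mandal and Roy \cite{mandal2025} studied a model in which both limitations act. Alice stays in the flat region, Bob and Cliff approach a Schwarzschild or Dilaton horizon, and one of the two is traced out. They found that the $GHZ$ state leaves no useful channel, while two particular $W$ class states do. For the prototype $W$ state near a Schwarzschild horizon they reported fidelities between $0.715$ and $0.745$. We ask what the best initial state and the best protocol can achieve in this model, and how many observers can be served.

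Other work on teleportation near a horizon treats a single pair. Wu \textit{et al.} \cite{wu2023} showed that the Hawking effect can raise the fidelity of some states, and Liu, Long and He \cite{liu2025} examined local filtering. Huang \cite{huang2026} recently found the exact optimum over the two-qubit states that lie at or below the classical threshold before thermal mixing. The unconstrained optimum for one pair follows from the work of Bandyopadhyay and Ghosh on amplitude damping \cite{bg2012}, which was extended to all qubit channels in \cite{pal2014}. For several pairs without noise, Lee and Park \cite{lee2009} gave a quadratic monogamy relation for pure states. The exact noiseless trade-off of the standard protocol is the singlet monogamy of Kay, Kaszlikowski and Ramanathan \cite{kay2009,nechita2022}. These results do not determine the optimum when the noise and the competition between observers are both present. We go beyond them in three ways:
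(i) we prove a sharp, temperature-dependent monogamy law for any number of observers, all initial states and all pairwise protocols of local operations and classical communication (LOCC), and we find every state that saturates it;
(ii) we give the whole fidelity region of the standard protocol and of one-way telecloning at every temperature;
(iii) we bound what two-way communication among all the parties can add to telecloning.
The main new tool is an identity that trades a filter applied after the Hawking channel for a filter applied before a channel of the same family.

Section II describes the Hawking channel and the fidelity measures and derives three lemmas. Section III proves the results and compares them with the states of \cite{mandal2025}. Section IV concludes.

\section{Methods}
\subsection{Dirac modes in Schwarzschild and Dilaton spacetime:}
\noindent In natural units the GHS Dilaton black hole has the metric \cite{ghs1991}
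\begin{equation}
ds^2=-\frac{r-2M}{r-2D}\,dt^2+\frac{r-2D}{r-2M}\,dr^2+r(r-2D)\,d\Omega^2,\qquad 0\le D<M,
\end{equation}
and the temperature $T=1/[8\pi(M-D)]$. The Schwarzschild black hole is the case $D=0$. For a Dirac mode of frequency $\omega>0$, the Damour--Ruffini continuation gives the Kruskal states \cite{damour1976,mandal2025}
\begin{equation}
\ket{0}_K=\mu\ket{0}_{out}\ket{0}_{in}+\nu\ket{1}_{out}\ket{1}_{in},\qquad
\ket{1}_K=\ket{1}_{out}\ket{0}_{in},
\end{equation}
where
\begin{equation}
\mu^2=\frac1n,\qquad \nu^2=1-\frac1n,\qquad n=1+e^{-\omega/T}.
\end{equation}
Both black holes therefore enter only through $n\in(1,2)$. Tracing out the interior gives the amplitude damping channel
\begin{equation}\label{kraus}
\Lambda_n(X)=K_0XK_0^\dagger+K_1XK_1^\dagger,\qquad
K_0=\begin{pmatrix}\mu&0\\0&1\end{pmatrix},\qquad K_1=\nu\ket1\!\bra0 .
\end{equation}
In the proofs we use $\Lambda_n$ for all $1<n\le\infty$. A dagger on a channel denotes its adjoint, and identity factors are often omitted.

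Alice ($A$) and the observers $1,\dots,N$ start with an arbitrary state $\rho$ of $N+1$ qubits. As in \cite{mandal2025}, the modes of different parties are separate tensor factors. Observer $i$ uses the frequency $\omega_i$, with parameters $n_i,\mu_i,\nu_i$, and we write $S=\sum_in_i$. When the other observers are traced out, Alice and observer $i$ share
\begin{equation}
\sigma_i=(\id\otimes\Lambda_{n_i})(\rho_{Ai}).
\end{equation}
The model of \cite{mandal2025} has $N=2$ and $n_1=n_2$.

\subsection{Teleportation fidelity: Overview of the measures:}
\noindent Let $\ket\Omega=\ket{01}+\ket{10}$ and $\Pi=\ket\Omega\!\bra\Omega$, so that $\Pi$ is twice a Bell projector. Standard teleportation through a two-qubit state $\sigma$, with the best choice of local bases, has the average fidelity $\fs$ given by \cite{horo1999}
\begin{equation}\label{fst}
3\fs(\sigma)-1=\max_{U\ \mathrm{unitary}}\Tr\big[\Pi\,(1\otimes U)\sigma(1\otimes U^\dagger)\big].
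\end{equation}
Above $\frac23$ this agrees with the correlation-matrix formula used in \cite{mandal2025}.

Let $f^*(\sigma)$ be the largest average fidelity over all trace-preserving LOCC protocols, with communication in both directions. It equals $(2F^*+1)/3$, where $F^*$ is the largest Bell-state overlap obtainable from $\sigma$ by such operations \cite{horo1999}. In particular it does not depend on which party is the sender. Verstraete and Verschelde \cite{vv2003} proved that $F^*$ is attained by a single filter $G$ on one qubit, followed on failure by the preparation of a product state of overlap $\frac12$. In our notation their theorem reads
\begin{equation}\label{vv}
3f^*(\sigma)-2=\max_{\|G\|\le1}\Tr\big[(\Pi-1)\,(1\otimes G)\sigma(1\otimes G^\dagger)\big],
\end{equation}
where $G$ is a $2\times2$ matrix and $\|\cdot\|$ is the operator norm. Thus $f^*\ge\max\{\fs,\frac23\}$.

\subsection{Weighted $W$ states in black holes:}
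\noindent From eq.~(\ref{kraus}),
\begin{equation}\label{P}
(\id\otimes\Lambda_n^\dagger)(\Pi)=\ket\phi\!\bra\phi+\nu^2\ket{00}\!\bra{00},\qquad
\ket\phi=(1\otimes K_0)\ket\Omega=\ket{01}+\mu\ket{10}.
\end{equation}
The eigenvalues of this operator are $1+\mu^2,\ \nu^2,\ 0,\ 0$.

Write $\ket{\mathbf 1}$ for the state in which the modes of all observers are occupied, and $\ket{0_i}$ for the state in which only mode $i$ is empty. For $a,b_i\ge0$ with $a^2+\sum_ib_i^2=1$, consider
\begin{equation}\label{Wab}
a\ket0_A\ket{\mathbf 1}+\sum_ib_i\ket1_A\ket{0_i}.
\end{equation}
Its reduction to $A$ and $i$ is the unnormalized projector on $a\ket{01}+b_i\ket{10}$ plus a multiple of $\ket{11}\!\bra{11}$. Hence
\begin{equation}\label{Wfid}
\Tr(\Pi\sigma_i)=(a+\mu_ib_i)^2 .
\end{equation}
The member of this family that will turn out to be optimal is
\begin{equation}\label{chi}
\ket\chi=\frac{S\ket0_A\ket{\mathbf 1}+\sum_i\sqrt{n_i}\,\ket1_A\ket{0_i}}{\sqrt{S(S+1)}},
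\qquad\text{for which}\quad \Tr(\Pi\sigma_i)=1+\frac1S\quad\text{for all }i.
\end{equation}
For a nonempty set $J$ of observers, $\ket{\chi_J}$ denotes the same state built on $A$ and $J$ alone, with $S_J=\sum_{i\in J}n_i$ in place of $S$.

\subsection{Arbitrary states in black holes:}
\noindent We first bound the Bell overlaps when no filter is used. The argument adapts the Gram-matrix method of noiseless asymmetric cloning \cite{kay2009,nechita2022}. Noise lowers the diagonal of the Gram matrix, and the bound on the other entries is unchanged.

\stat{Lemma 1}
\textit{Let $\mathcal E_1,\dots,\mathcal E_N$ be qubit channels. Let $P_i=(\id\otimes\mathcal E_i^\dagger)(\Pi)$ act on $A$ and $i$, and suppose that $\|P_i\|\le1+\mu_i^2$ for some numbers $\mu_i\ge0$. For a state $\rho$ put $x_i=\sqrt{\Tr\rho P_i}$. Then there are $a,b_i\ge0$ with}
\begin{equation}\label{ab}
a^2+\sum_ib_i^2=1,\qquad x_i\le a+\mu_ib_i\quad\text{for all }i .
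\end{equation}
\textit{If all $\mu_i>0$ and $n_i=\mu_i^{-2}$, then}
\begin{equation}\label{lin}
\sum_in_i\Tr[\rho\,(P_i-1)]\le1 .
\end{equation}
\pf
Let $\ket\psi$ purify $\rho$. Put $\ket{u_i}=P_i\ket\psi/x_i$, or $\ket{u_i}=0$ if $x_i=0$. Then $\braket{\psi|u_i}=x_i$ and $\|u_i\|^2\le1+\mu_i^2$.

Let $\ket{\psi'}$ be obtained from $\ket\psi$ by applying Stinespring isometries of all the channels, and let $\Pi_i$ be $\Pi$ acting on $A$ and the $i$th output. For $i\ne k$ the isometries act on different qubits, so $\bra\psi P_iP_k\ket\psi=\bra{\psi'}\Pi_i\Pi_k\ket{\psi'}$. Contracting $\bra\Omega_{Ai}$ with $\ket\Omega_{Ak}$ over $A$ gives a unitary map from qubit $i$ to qubit $k$, and therefore $\Pi_i\Pi_k\Pi_i=\Pi_i$. The Cauchy--Schwarz inequality now gives
\begin{equation}
|\bra{\psi'}\Pi_i\Pi_k\ket{\psi'}|\le\|\Pi_k^{1/2}\Pi_i\psi'\|\,\|\Pi_k^{1/2}\psi'\|=x_ix_k ,
\end{equation}
so $|\braket{u_i|u_k}|\le1$. For all $y_i\ge0$ it follows that
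\begin{equation}\label{gram}
\sum_iy_ix_i\le\Big\|\sum_iy_iu_i\Big\|\le\Big[\Big(\sum_iy_i\Big)^2+\sum_i\mu_i^2y_i^2\Big]^{1/2}.
\end{equation}

Consider the set of $x'\in\mathbb R^N$ such that $x_i'\le a+\mu_ib_i$ for some $(a,b)$ in the closed unit ball of $\mathbb R^{N+1}$. It is closed and convex. A linear functional $y$ is bounded above on it only if all $y_i\ge0$, and its supremum is then the right side of eq.~(\ref{gram}). No hyperplane separates $x$ from this set, so $x$ belongs to it. Replacing $a,b_i$ by their moduli and then increasing $a$ gives eq.~(\ref{ab}).

Finally, put $z=\sum_i\sqrt{n_i}\,b_i$ and $\beta^2=\sum_ib_i^2$, so that $z^2\le S\beta^2$. Using $a^2+\beta^2=1$,
\begin{equation}\label{sos}
\sum_in_i(x_i^2-1)\le Sa^2+2az+\beta^2-S=1-(a-z)^2-(S\beta^2-z^2)\le1 .
\end{equation}
This is eq.~(\ref{lin}).\done

Now take $\mathcal E_i=U_i\Lambda_{n_i}(\cdot)U_i^\dagger$ with unitaries $U_i$ and $1<n_i<\infty$. Define a unitary $V_i$ on $A$ by $(1\otimes U_i^\dagger)\ket\Omega=(V_i\otimes1)\ket\Omega$. Then $P_i$ is the operator (\ref{P}) conjugated by $V_i$, so Lemma 1 applies.

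\stat{Lemma 2}
\textit{For these channels, equality in eq.~(\ref{lin}) forces $\rho$ to be a pure state of the form}
\begin{equation}\label{rigid}
\frac{S\ket e\ket{\mathbf 1}+\sum_j\sqrt{n_j}\,e^{\mathrm i\theta_j}\ket{e^\perp}\ket{0_j}}{\sqrt{S(S+1)}},
\end{equation}
\textit{where $\ket e,\ket{e^\perp}$ are orthonormal and $\ket e$ is proportional to $V_i\ket0$ for every $i$.}
\pf
By Lemma 1, $\sum_in_i(P_i-1)\le1$ as an operator. Hence $\rho$ is supported on its eigenspace of eigenvalue $1$. Let $\ket\psi$ be a unit vector in that space, and define $x_i,u_i$ from it as above.

Equality in eq.~(\ref{sos}) requires $b_i\propto\sqrt{n_i}$, $a=z$ and $x_i=a+\mu_ib_i$. These give $x_i^2=1+1/S$. Both inequalities in eq.~(\ref{gram}) are then equalities for $y_i=n_i$, so
\begin{equation}
\ket\psi\propto\sum_in_i\ket{u_i},\qquad \|u_i\|^2=1+\mu_i^2,\qquad \braket{u_i|u_k}=1\quad(i\neq k).
\end{equation}
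The second condition places $u_i$ in the top eigenspace of $P_i$. Thus $\ket{u_i}=(V_i\otimes K_{0,i})\ket\Omega_{Ai}\otimes\ket{\xi_i}$, where $\xi_i$ is a unit vector of the other observers and $K_{0,i}=\mathrm{diag}(\mu_i,1)$ acts on qubit $i$. The contraction over $A$ is again unitary, so
\begin{equation}
1=|\braket{u_i|u_k}|\le\|K_{0,k}\,\xi_i\|\,\|K_{0,i}\,\xi_k\| .
\end{equation}
Since $\mu_k<1$, every qubit $k\ne i$ is in the state $\ket1$ in $\xi_i$. Therefore
\begin{equation}
\ket{u_i}=c_i\big(V_i\ket0\otimes\ket{\mathbf 1}+\mu_iV_i\ket1\otimes\ket{0_i}\big),\qquad |c_i|=1 .
\end{equation}
The condition $\braket{u_i|u_k}=1$ says that all the vectors $c_iV_i\ket0$ equal one vector $\ket e$. This gives eq.~(\ref{rigid}) and fixes the $c_i$ up to a common phase. The eigenspace is thus one-dimensional, and $\rho$ is pure.\done

\subsection{Moving a local filter through the horizon:}
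\noindent Lemma 1 does not yet control $f^*$, because the filter in eq.~(\ref{vv}) can fail, and on success it changes the channel. The next lemma shows that the weight $n$ compensates for this change exactly.

\stat{Lemma 3}
\textit{Let $1<n<\infty$. Write an invertible $2\times2$ matrix as $G=U\left(\begin{smallmatrix}\alpha&0\\ \gamma&\delta\end{smallmatrix}\right)$, with $U$ unitary and $\alpha,\delta>0$. Put}
\begin{equation}\label{mG}
m=1+(n-1)\frac{\delta^2}{\alpha^2},\qquad
\tilde G=\begin{pmatrix}\alpha&0\\ \gamma/\sqrt m&\ \delta\sqrt{n/m}\end{pmatrix}.
\end{equation}
\textit{Then $1<m<\infty$, $\tilde G$ is invertible, and for every $X$}
\begin{equation}\label{swap}
n\,G\Lambda_n(X)G^\dagger=m\,U\Lambda_m(\tilde GX\tilde G^\dagger)U^\dagger .
\end{equation}
\textit{If $\|G\|\le1$, then $\|\tilde G\|\le1$. If $\tilde G$ is unitary, then $\tilde G=1$ and $m=n$.}
\pf
The Kraus operators of $n\Lambda_n$ are $\mathrm{diag}(1,\sqrt n)$ and $\sqrt{n-1}\ket1\!\bra0$. Since $\sqrt{m-1}\,\alpha=\sqrt{n-1}\,\delta$, both sides of eq.~(\ref{swap}) have the Kraus operators
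\begin{equation}
U\begin{pmatrix}\alpha&0\\ \gamma&\sqrt n\,\delta\end{pmatrix},\qquad \sqrt{n-1}\,\delta\,U\ket1\!\bra0 .
\end{equation}

A triangular matrix $L=\left(\begin{smallmatrix}\alpha&0\\ \gamma&\delta\end{smallmatrix}\right)$ is a contraction if and only if
\begin{equation}\label{contr}
\alpha\le1,\qquad\delta\le1,\qquad|\gamma|^2\le(1-\alpha^2)(1-\delta^2).
\end{equation}
Indeed $\det(1-L^\dagger L)=(1-\alpha^2)(1-\delta^2)-|\gamma|^2$, and eq.~(\ref{contr}) also makes $\Tr(1-L^\dagger L)$ nonnegative. If $\|G\|\le1$, then
\begin{equation}
m-n\delta^2=1-\delta^2+(n-1)\delta^2(\alpha^{-2}-1)\ge1-\delta^2\ge0 .
\end{equation}
Hence $n\delta^2/m\le1$ and $|\gamma|^2/m\le(1-\alpha^2)(1-n\delta^2/m)$, which is eq.~(\ref{contr}) for $\tilde G$.

If $\tilde G$ is unitary, then $\alpha=1$, $\gamma=0$ and $n\delta^2=m=1+(n-1)\delta^2$. So $\delta=1$ and $m=n$.\done

\section{Results and discussion:}
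\subsection{Monogamy of the optimal teleportation fidelity:}

\stat{Result 1}
\textit{For every $N$, every initial state $\rho$ and all $\omega_i,T>0$,}
\begin{equation}\label{main}
\boxed{\ \sum_{i=1}^N\big(1+e^{-\omega_i/T}\big)\big(3f^*(\sigma_i)-2\big)\le1\ }
\end{equation}
\textit{Equality holds if and only if, for some nonempty set $J$ of observers, the reduction of $\rho$ to $A$ and $J$ is $\ket{\chi_J}$, up to a unitary on $A$ and phase gates on the observers. In that case $f^*(\sigma_i)=\fs(\sigma_i)=\frac23+\frac1{3S_J}$ for $i\in J$, and $f^*(\sigma_i)=\frac23$ for $i\notin J$.}
\pf
Put $g_i=3f^*(\sigma_i)-2\ge0$ and $J=\{i:g_i>0\}$. We may assume that $J$ is nonempty and trace out the observers outside it. For $i\in J$, let $G_i$ attain the maximum in eq.~(\ref{vv}). A singular filter leaves a product state, on which $\Pi-1$ has nonpositive mean, so $G_i$ is invertible. Lemma 3 provides $m_i$, $U_i$ and a contraction $\tilde G_i$ such that
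\begin{equation}
n_ig_i=m_i\Tr\big[\tilde G_i\rho\tilde G_i^\dagger\,(P_i-1)\big],
\end{equation}
where $P_i$ belongs to the channel $U_i\Lambda_{m_i}(\cdot)U_i^\dagger$.

Complete each $\tilde G_i$ to a measurement with $R_i=(1-\tilde G_i^\dagger\tilde G_i)^{1/2}$. These measurements act on different qubits, so they can all be applied to $\rho$ together. The outcome in which exactly the observers in $I\subseteq J$ succeed is
\begin{equation}
\rho_I=L_I\rho L_I^\dagger,\qquad L_I=\bigotimes_{i\in I}\tilde G_i\otimes\bigotimes_{j\in J\setminus I}R_j,\qquad \sum_I\Tr\rho_I=1 .
\end{equation}
The operators $\sum_{I\ni i}\rho_I$ and $\tilde G_i\rho\tilde G_i^\dagger$ have the same reduction to $A$ and $i$. Applying eq.~(\ref{lin}) to each outcome, with the weights $m_i$, we obtain
\begin{equation}\label{branches}
\sum_{i\in J}n_ig_i=\sum_{I\ne\emptyset}\ \sum_{i\in I}m_i\Tr[\rho_I(P_i-1)]\le\sum_{I\ne\emptyset}\Tr\rho_I\le1 .
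\end{equation}
This proves eq.~(\ref{main}).

Suppose now that equality holds. Then $\rho_\emptyset=0$. By Lemma 2, each nonzero $\rho_I$ reduces on $A$ and $I$ to a multiple of a pure state $\ket{\chi_I'}$ of the form (\ref{rigid}), with the weights $m_i$. The $\tilde G_i$ are invertible, so $\rho_J\ne0$, and $\rho$ is the pure state proportional to $L_J^{-1}\ket{\chi_J'}$.

We claim that every $R_j$ vanishes. Suppose $R_j\ne0$ and put $I=J\setminus\{j\}$. Then $\rho_I$ is a positive multiple of the projector on $R_j\tilde G_j^{-1}\ket{\chi_J'}$. This vector is nonzero, because qubit $j$ has a reduction of full rank in $\chi_J'$. If $I$ is empty, this contradicts $\rho_\emptyset=0$. Otherwise $\ket{\chi_I'}$ lies in the span of the two vectors
\begin{equation}
{}_j\!\braket{1|\chi_J'}\qquad\text{and}\qquad{}_j\!\braket{0|\chi_J'}\propto\ket{e^\perp}\ket{\mathbf 1}.
\end{equation}
By Lemma 2, $\chi_I'$ and $\chi_J'$ have the same $\ket e$ up to a phase. Both $\ket{\chi_I'}$ and the first vector are then orthogonal to the second, so $\ket{\chi_I'}$ is proportional to the first. Fix $i\in I$ and compare the amplitudes of $\ket e\ket{\mathbf 1}$ and $\ket{e^\perp}\ket{0_i}$. The ratio of their moduli is $\sum_{k\in I}m_k/\sqrt{m_i}$ in $\chi_I'$, but $\sum_{k\in J}m_k/\sqrt{m_i}$ in ${}_j\!\braket{1|\chi_J'}$. This is a contradiction.

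Every $\tilde G_j$ is therefore unitary. By Lemma 3, $\tilde G_j=1$ and $m_j=n_j$, so the reduction of $\rho$ is $\chi_J'$, which has the stated form.

Conversely, phase gates commute with $\Lambda_n$, and local unitaries change neither fidelity. For $\chi_J$, eq.~(\ref{chi}) gives $3\fs(\sigma_i)-2\ge1/S_J$ for $i\in J$. These values already exhaust eq.~(\ref{main}), which fixes all the fidelities as stated.\done

Equation (\ref{main}) implies $\min_ig_i\le1/S$, and $\chi$ attains this value. The best fidelity that can be guaranteed to every observer is therefore
\begin{equation}\label{maxmin}
\max_\rho\min_if^*(\sigma_i)=\frac23+\frac1{3\sum_i\big(1+e^{-8\pi(M-D)\omega_i}\big)} .
\end{equation}
The only optimal state, up to the local freedom in Result 1, is $\chi$, and it needs no filtering. At a common frequency the optimum is $\frac23+\frac{\mu^2}{3N}>\frac23+\frac1{6N}$. Any number of observers can thus keep a quantum advantage, however small $M$ or $M-D$ becomes. For $N=1$ we recover the value $(2+\mu^2)/3$ that follows from \cite{bg2012}.

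No further linear constraint exists. The inequalities $g_i\ge0$ and $\sum_in_ig_i\le1$ define a simplex whose vertices are attained by a product state and by the states $\chi_{\{i\}}$. This simplex is therefore the convex hull of the attainable vectors $(g_1,\dots,g_N)$.

\subsection{Comparison with the prototype and non-prototype $W$ states:}
\noindent For Bob and Cliff at a common frequency, the optimal state and its fidelity are
\begin{equation}\label{three}
\ket\chi_{ABC}=\frac{2\ket{011}+\mu\ket{101}+\mu\ket{110}}{\sqrt{4+2\mu^2}},\qquad
f_{AB}=f_{AC}=\frac23+\frac{\mu^2}6>\frac34 .
\end{equation}
As $T\to0$ this becomes, up to local unitaries, the three-qubit cloning state of \cite{bruss1998}. Only one of the three modes is empty, which suits the Hawking channel because it leaves an occupied mode unchanged.

Consider the prototype state $W$ on $N+1$ qubits, the equal superposition of all states with one occupied mode. Equation (\ref{kraus}) gives
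\begin{equation}\label{Wred}
\sigma_i=\frac1{N+1}\begin{pmatrix}(N-1)\mu^2&0&0&0\\0&1+(N-1)\nu^2&\mu&0\\0&\mu&\mu^2&0\\0&0&0&\nu^2\end{pmatrix}.
\end{equation}
For a matrix of this shape, the maximum in eq.~(\ref{fst}) is the larger of $\Tr(\Pi\sigma_i)$ and the sum of the first and last diagonal entries. For $N=2$ we get $\fs=(5+2\mu)/9$. The optimum (\ref{three}) exceeds this by $(3\mu^2-4\mu+2)/18\ge\frac1{27}$.

The non-prototype state of \cite{mandal2025} is $\ket{W_1}=\frac12(\ket{100}+\ket{010}+\sqrt2\ket{001})$. In the same way it gives Cliff $\fs=(7+2\sqrt2\mu)/12$, but gives Bob only $\fs=\frac23-(1-\mu)^2/12$. The state $\chi$ gives \textit{both} observers more than $W_1$ gives Cliff, by $(\sqrt2\mu-1)^2/12$. Table~\ref{tab} evaluates these formulas.

\begin{table}[h]
\caption{Standard teleportation fidelities $(f_{AB},f_{AC})$. For either black hole, $\omega/T=8\pi(M-D)\omega$.}\label{tab}
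\begin{tabular}{lccc}
\toprule
Initial state&$\omega/T\to\infty$&$\omega/T=1$&$\omega/T\to0$\\
\midrule
$W$&\ $(0.778,\,0.778)$\ &\ $(0.746,\,0.746)$\ &\ $(0.713,\,0.713)$\ \\
$W_1$&$(0.667,\,0.819)$&$(0.665,\,0.785)$&$(0.660,\,0.750)$\\
$\chi$&$(0.833,\,0.833)$&$(0.789,\,0.789)$&$(0.750,\,0.750)$\\
\bottomrule
\end{tabular}
\end{table}

The value $\frac34$ can be exceeded without knowing the temperature. By eq.~(\ref{Wfid}), the fixed state $(2\sqrt2\ket{011}+\ket{101}+\ket{110})/\sqrt{10}$ gives both observers the fidelity $\frac13+(2\sqrt2+\mu)^2/30>\frac34$.

The resilience of the prototype state does not extend to more observers. Equation (\ref{Wred}) gives $\Tr(\Pi\sigma_i)-1=[2\mu-1-(N-2)\mu^2]/(N+1)$, which is negative for $N\ge3$. Hence $\fs\le\frac23$ at every temperature. Moreover, the partial transpose of (\ref{Wred}) is positive once $(N-1)\nu^2\ge1$, that is, for $N\ge2+e^{\omega/T}$. The state is then separable \cite{horo2009} and no protocol beats $\frac23$. In contrast, $\chi$ remains useful for every $N$.

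\subsection{The complete fidelity region:}
\noindent In telecloning \cite{murao1999}, Alice sends one unknown qubit to all the observers at once. For this task we allow her share of the initial state to have any finite dimension. A protocol is \textit{one-way} if she makes an arbitrary measurement on the unknown qubit and her share, announces the outcome, and each observer applies a channel that depends on it. We write $(x)_+=\max\{x,0\}$.

\stat{Result 2}
\textit{For numbers $f_1,\dots,f_N\ge\frac13$ the following are equivalent.}
\begin{enumerate}
\item[(a)] \textit{Some initial state of $N+1$ qubits has $\fs(\sigma_i)\ge f_i$ for all $i$.}
\item[(b)] \textit{Some initial state and one-way telecloning protocol give each observer $i$ an average fidelity of at least $f_i$.}
\item[(c)] \textit{There is an $a\ge0$ such that}
\begin{equation}\label{region}
a^2+\sum_i\big(1+e^{-\omega_i/T}\big)\Big(\sqrt{3f_i-1}-a\Big)_+^2\le1 .
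\end{equation}
\end{enumerate}
\textit{The weighted $W$ states (\ref{Wab}) suffice in (a).}
\pf
Assume (c). Put $b_i=\sqrt{n_i}\,(\sqrt{3f_i-1}-a)_+$, and then increase $a$ until the state (\ref{Wab}) is normalized. Equation (\ref{Wfid}) gives (a).

Assume (a). Alice makes one Bell measurement. Each observer applies his unitary from eq.~(\ref{fst}) and then the Pauli correction. He thereby performs standard teleportation through $\sigma_i$, which gives (b).

Assume (b). Feed the protocol with half of $\ket\Omega/\sqrt2$, and let the other half, the reference, play the role of $A$ in Lemma 1. The average fidelity of observer $i$ is $(1+\langle\Pi_i\rangle)/3$, with the mean taken in the final state \cite{horo1999}. Alice's measurement commutes with the Hawking channels. Given its outcome $k$, of probability $p_k$, the final state is thus obtained from some state of $N+1$ qubits by channels $\mathcal D_{ik}\circ\Lambda_{n_i}$, where $\mathcal D_{ik}$ is the correction of observer $i$.

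A local channel is an LOCC operation, so Result 1 with $N=1$ shows that these channels satisfy $\|P_i\|\le1+\mu_i^2$. Lemma 1 gives numbers $a_k,b_{ik}$ for each outcome. Put $a^2=\sum_kp_ka_k^2$ and $b_i^2=\sum_kp_kb_{ik}^2$. Then $a^2+\sum_ib_i^2=1$, and Minkowski's inequality gives
\begin{equation}
\sqrt{3f_i-1}\le\Big[\sum_kp_k(a_k+\mu_ib_{ik})^2\Big]^{1/2}\le a+\mu_ib_i .
\end{equation}
This implies (c).\done

When all $f_i\ge\frac23$, any admissible $a$ obeys $a\le1\le\sqrt{3f_i-1}$. Minimizing over $a$ then turns eq.~(\ref{region}) into
\begin{equation}
\sum_in_i(3f_i-1)\le1+\frac{\big(\sum_in_i\sqrt{3f_i-1}\big)^2}{1+\sum_in_i}.
\end{equation}
With all $n_i=1$ this is the qubit singlet monogamy of \cite{kay2009}. The effect of the black hole has a simple reading: an observer near the horizon counts as $1+e^{-\omega/T}$ observers in flat space.

\subsection{Telecloning with two-way communication:}
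\noindent In Result 1 each pair may communicate freely, but the other observers are traced out. We finally let all the parties communicate in any number of rounds during telecloning. Take a common frequency. Let $\bar f_N$ be the supremum, over all initial states and all such protocols, of the mean of the $N$ average fidelities.

\stat{Result 3}
\textit{For every $N$ and all $\omega,T>0$,}
\begin{equation}\label{twoway}
\frac23+\frac{\mu^2}{3N}\le\bar f_N\le\frac23+\frac{\mu^2}{3N}+\frac{\mu^2\nu^2}{3N^2}.
\end{equation}
\pf
The lower bound is attained by $\chi$ with one Bell measurement.

An LOCC protocol has product Kraus operators $A_k\otimes G_{1k}\otimes\dots\otimes G_{Nk}$, where the $G_{ik}$ are $2\times2$ matrices. With $E_{ik}=G_{ik}^\dagger G_{ik}$ they satisfy
\begin{equation}\label{complete}
\sum_kA_k^\dagger A_k\otimes E_{1k}\otimes\dots\otimes E_{Nk}=1 .
\end{equation}
Introduce a reference as before, and let $\tau$ be the total state before the Hawking channels. Outcome $k$ has probability $p_k=\Tr[\tau\,(A_k^\dagger A_k\otimes\bigotimes_i\Lambda_n^\dagger(E_{ik}))]$.

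By eq.~(\ref{swap}), the conditional state of the reference and the outputs is obtained from some state by channels $U_{ik}\Lambda_{m_{ik}}(\cdot)U_{ik}^\dagger$. A singular $G_{ik}$ always outputs the same pure state. It has this form too, with $m_{ik}=\infty$ and the input filter $\Lambda_n^\dagger(E_{ik})^{1/2}$. Put $h_k=\sum_i1/m_{ik}$. Equation (\ref{ab}), with $\beta^2=\sum_ib_i^2=1-a^2$, gives for this outcome
\begin{equation}\label{lam}
\sum_i\big(\langle\Pi_i\rangle_k-1\big)\le2a\beta\sqrt{h_k}-(N-1)\beta^2\le\lambda(h_k).
\end{equation}
Here $\lambda(h)$ is the largest eigenvalue of the quadratic form in $(a,\beta)$, namely the nonnegative root of $\lambda(\lambda+N-1)=h$. It is increasing and concave in $h$.

To bound the mean of $h_k$ we use two unital linear maps,
\begin{equation}
\Lambda_n^\dagger(E)=\begin{pmatrix}\mu^2E_{00}+\nu^2E_{11}&\mu E_{01}\\ \mu E_{10}&E_{11}\end{pmatrix},\qquad
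\Theta(E)=\begin{pmatrix}E_{00}&\mu E_{01}\\ \mu E_{10}&\mu^2E_{11}+\nu^2E_{00}\end{pmatrix}.
\end{equation}
The second is the first with $\ket0$ and $\ket1$ exchanged, so it is positive. For $G$ as in Lemma 3, the matrix $E=G^\dagger G$ has $E_{00}=\alpha^2+|\gamma|^2$, $E_{01}=\bar\gamma\delta$ and $E_{11}=\delta^2$. Put $q=\mu^2\alpha^2+\nu^2\delta^2$, so that $n/m=\alpha^2/q$. Comparing entries gives
\begin{equation}
\Theta(E)-\frac nm\Lambda_n^\dagger(E)=\frac{\nu^2}q\ket v\!\bra v+\nu^2|\gamma|^2\ket1\!\bra1\ge0,\qquad
\ket v=\bar\gamma\delta\ket0+\mu(\delta^2-\alpha^2)\ket1 .
\end{equation}
The inequality $\frac nm\Lambda_n^\dagger(E)\le\Theta(E)$ also holds when $m=\infty$. For each observer $j$ we therefore have
\begin{equation}
\sum_kp_k\frac n{m_{jk}}\le\sum_k\Tr\Big[\tau\Big(A_k^\dagger A_k\otimes\Theta(E_{jk})\otimes\bigotimes_{i\ne j}\Lambda_n^\dagger(E_{ik})\Big)\Big]=1,
\end{equation}
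where the last step uses eq.~(\ref{complete}) and unitality. Hence $\sum_kp_kh_k\le N\mu^2$.

Averaging eq.~(\ref{lam}) and using concavity gives $N(3\bar f_N-2)\le\lambda$, where $\lambda=\lambda(N\mu^2)\ge\mu^2$. The equation defining $\lambda$ can be written as
\begin{equation}
(\lambda-\mu^2)(\lambda+\mu^2+N-1)=\mu^2\nu^2 .
\end{equation}
Since $\mu^2>\frac12$, the second factor is at least $N$. So $\lambda\le\mu^2+\mu^2\nu^2/N$, which is the upper bound.\done

The two sides of eq.~(\ref{twoway}) differ by at most $1/(12N^2)$. The optimal advantage over $\frac23$ is thus $\mu^2/(3N)$ to leading order, even with unlimited memory for Alice and unlimited classical communication. We have not determined whether the last term in eq.~(\ref{twoway}) can be removed.

\section{Conclusion:}
\noindent We have optimized the teleportation channels obtained by reducing a multipartite state near a Schwarzschild or GHS Dilaton horizon. Over all initial states and all pairwise LOCC protocols, the fidelities obey the sharp law (\ref{main}), and only the weighted $W$ states $\chi_J$ saturate it. For Bob and Cliff the best common fidelity is $\frac23+\frac{\mu^2}6$. It ranges from $\frac56$ down to $\frac34$, while that of the prototype $W$ state ranges from $\frac79$ down to $0.713$. With three or more observers the prototype state fails under the standard protocol, whereas the optimal state serves any number of them. The complete trade-off for standard teleportation and one-way telecloning is eq.~(\ref{region}).

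These statements concern the static model of \cite{mandal2025}, with one mode per observer and no superselection restriction on the local qubit operations. The upper bounds also hold beyond the single-mode approximation when each observer detects the exterior particle mode. In that case the channel is $\Lambda_n$ preceded by another qubit channel \cite{huang2026}, which can be absorbed into the arbitrary initial state. Three questions remain open: the exact value of $\bar f_N$, the shape of the attainable set of LOCC fidelities inside its convex hull, and the optimum when Alice also hovers near the horizon.

\vskip 0.4cm
\noindent{\bf Data availability statement} No data were generated. The numerical values are evaluations of the formulas in the text or are quoted from \cite{mandal2025}.

\end{document}
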